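# Charged anisotropic stars in teleparallel gravity that are stable against all linear perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static charged anisotropic stars of elastic matter in the Teleparallel Equivalent of General Relativity (TEGR). We prove a criterion for stability against all nonradial perturbations, with the gravitational and electromagnetic fields perturbed as well. It consists of explicit inequalities for the equilibrium and needs no expansion in compactness or charge. Together with a radial criterion, it shows that the geometry proposed by Nashed and Capozziello for PSR J1614–2230 supports a causal, linearly stable star. We also give closed-form stable stars with $|Q|<M$ for every compactness $0<M/R<1$. At the surface density for which a maximum of $3M_\odot$ was reported, their mass approaches $5.7M_\odot$. Finally, every radially stable causal star with nonnegative mean pressure and surface redshift $z$ obeys $1-Q^2/M^2\le(9+o(1))(1+z)^{-3}$ as $z\to\infty$. Our solutions show that the exponent is optimal.

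**Keywords:** teleparallel gravity; compact stars; anisotropy; nonradial stability.

## I. Introduction

TEGR describes gravity by torsion and has the same field equations as General Relativity [2]. In both theories, anisotropic pressure [3] and electric charge allow stars to be heavier than neutral fluid spheres, and many exact solutions with these ingredients are known.

Nashed and Capozziello [1] constructed such a solution from the potential $g_{rr}=(1-r^2/k^2)^{-4}$ (see also [4]). They fitted it to pulsars and reported a maximum mass of $3M_\odot$. Their evidence for stability was force balance, the adiabatic index and the slope of the mass against central density. These tests use only equilibrium profiles. They cannot settle the question, because one equilibrium can be radially stable or unstable according to the response of its material [5,6].

Radial pulsations have been studied for fluid [7], elastic [8,9] and charged [5,10] stars. Much less is known without spherical symmetry. Anisotropic fluid stars can have growing nonradial modes [11]. For elastic matter the axial sector is understood [12], and polar perturbations with background shear are studied in [13]. Energy principles exist for neutral and charged fluids [14,15]. We know of no explicit criterion that proves stability of a charged anisotropic star in every multipole.

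Our aim is to supply one. The results are as follows.

1. A star with $p_t\ge p_r$ is nonradially stable if, under mild conditions on the equilibrium, a modified convection inequality holds and the shear modulus exceeds an explicit multiple of the anisotropy (Theorem 1).
2. The geometry of [1], at the compactness of PSR J1614–2230, supports a star that is causal and stable in all multipoles. So does a closed-form family covering every $0<M/R<1$ (Theorem 3).
3. Radial stability and causality restrict the redshift to order $(1-Q^2/M^2)^{-1/3}$, and this order is attained (Theorem 4). The equilibrium bound of Andréasson [16] allows order $(1-Q^2/M^2)^{-1/2}$.

Section II specifies the matter and Sec. III gives the solutions. Section IV lists the physical requirements, and Secs. V and VI examine the solutions. Stability is proved in Sec. VII, and Sec. VIII concludes.

## II. TEGR with charged elastic matter

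The torsion scalar differs from the Einstein–Hilbert Lagrangian by a divergence [2]. For matter coupled to the metric, the field equations and their linearization are therefore those of Einstein–Maxwell theory. Local Lorentz rotations of the tetrad drop out. We use geometrized Gaussian units.

The star is a prestressed elastic solid [17] with charge frozen into it. Let $e$ be half the change of the rest-frame metric on the body, in an orthonormal frame of the equilibrium. To second order, the energy per unit equilibrium volume is

$$\tilde\rho=\rho-P^{ij}e_{ij}+\tfrac12c(e,e),\qquad P=\mathrm{diag}(p_r,p_t,p_t).\tag{1}$$

Except in Theorem 4, where $c$ is arbitrary, we take

$$c(e,e)=(K-p_r)(\mathrm{tr}\,e)^2+2p_r|e|^2+2\mu|e^\circ|^2.\tag{2}$$

Here $^\circ$ denotes the trace-free part, and $K(r)>0$ and $\mu(r)$ are the bulk and shear moduli. For $p_t=p_r$ and $\mu=0$ this is a perfect fluid.

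A displacement gradient $m_{ij}$ gives the second variation

$$\mathcal A(m)=c(\mathrm{sym}\,m,\mathrm{sym}\,m)-P^{jk}m_{ij}m_{ik}.$$

The squared wave speeds along a unit vector $n$ are the stationary values of $\mathcal A(\xi\otimes n)/(\rho|\xi|^2+P(\xi,\xi))$. Put $\Delta=p_t-p_r$ and let $n_\perp$ be the tangential part of $n$. For the law (2),

$$\mathcal A(\xi\otimes n)=(K+\mu/3)(\xi\cdot n)^2+(\mu-\Delta|n_\perp|^2)|\xi|^2.$$

All wave speeds are therefore real and subluminal if

$$0\le\Delta<\mu,\qquad K+\tfrac43\mu<\rho+p_r.\tag{3}$$

## III. Charged compact stars

Take the metric $-N^2dt^2+\gamma^{-2}dr^2+r^2d\Omega^2$ with $N,\gamma>0$. Let $s$ be proper radial distance. A prime denotes $d/ds=\gamma\,d/dr$ and a dot denotes $r\,d/ds$. With $a=N'/N$, electric field $E$ and charge density $\sigma$, the field equations are

$$\begin{aligned}
8\pi\rho+E^2&=\frac{1-\gamma^2}{r^2}-\frac{2\gamma'}r,&\qquad 8\pi p_r-E^2&=\frac{2\gamma a}r-\frac{1-\gamma^2}{r^2},\\
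8\pi\Delta+2E^2&=a'+a^2-\frac{\gamma a}r+\Upsilon,& 4\pi r^2\sigma&=(r^2E)',
\end{aligned}\tag{4}$$

where $\Upsilon=\gamma'/r+(1-\gamma^2)/r^2$. Define

$$y=\gamma+ra,\quad Z=r^2(a^2-E^2),\quad \Pi_{r,t}=4\pi r^2p_{r,t},\quad \Pi=\Pi_t-\Pi_r,\quad \bar p=\tfrac13(p_r+2p_t).$$

Equations (4) imply

$$y^2=1+Z+2\Pi_r,\qquad \dot y+y^2=1+2\Pi_r+2\Pi_t,\tag{5}$$

$$(r^2N')'=r^2N[4\pi(\rho+3\bar p)+E^2],\tag{6}$$

$$p_r'=f+2\gamma\Delta/r,\qquad f:=\sigma E-(\rho+p_r)a.\tag{7}$$

At the surface $r=R$ we have $p_r=0$ and $1+z=1/N_R$. Outside, the solution is Reissner–Nordström:

$$N^2=\gamma^2=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad r^2N^2Z=M^2-Q^2,\qquad r^2N'=M-\frac{Q^2}r.\tag{8}$$

Each model below has a free length scale $k$, which we set to one.

**Model I.** We take the potentials and electric field of [1], with their constants set to $c_2k^2=1/3$ and $k_1^2k^4=3/2$. With $X=r^2$,

$$\gamma=(1-X)^2,\quad N\propto\frac{3+X}{1-X},\quad E^2=\tfrac32X,\quad a=2r\beta,\quad\beta=\frac{4(1-X)}{3+X}.$$

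In [1], $E^2$ enters $\rho$ and $p_r$ with the sign opposite to (4), so we recompute the matter variables:

$$\begin{aligned}
8\pi\rho&=12-31.5X+28X^2-9X^3,&\qquad 8\pi\Delta&=3X-8X^2+3X^3,\\
8\pi p_r&=4\beta\gamma-4+7.5X-4X^2+X^3,& 4\pi\sigma&=3\sqrt{3/2}\,\gamma.
\end{aligned}\tag{9}$$

Also $\Upsilon=6X-8X^2+3X^3$.

**Model II.** Choose parameters

$$0<N_R<1,\qquad b=1-N_R,\qquad 0<\zeta\le N_Rb/50,\qquad\epsilon=N_R\zeta,\tag{10}$$

and set

$$\gamma=\sqrt{1-r^2},\quad u=1+\gamma,\quad\tau=\frac{r^2}{u^2}=\frac{1-\gamma}{1+\gamma},\quad E^2=(1-\epsilon)\tau,\quad 8\pi\Delta=\frac{\zeta\tau}6.$$

Then $\Upsilon=0$, and the third equation in (4) becomes $u^2N_{uu}=n(n+1)N$, with $n>0$ and $n(n+1)=2-2\epsilon+\zeta/6$. Hence

$$N\propto u^{-n}-c_0u^{n+1},\qquad a=(1+\varphi)\sqrt\tau,\qquad 1+\varphi=\frac{n+(n+1)c_0u^{2n+1}}{1-c_0u^{2n+1}},$$

$$8\pi\rho=3-(1-\epsilon)\tau,\qquad 8\pi p_r=(1-\tau)\varphi-\epsilon\tau,\qquad 8\pi\sigma=\sqrt{1-\epsilon}\,(3-\tau).\tag{11}$$

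The surface is at $\gamma=N_R$. The condition $p_r(R)=0$ reads $\varphi_R=b\zeta/2$, and it fixes

$$c_0u_R^{2n+1}=\frac{1+\varphi_R-n}{2+\varphi_R+n}.$$

This spatial geometry is classical [18], and an anisotropy proportional to $E^2$ was used in [19]. The limit $\zeta\to0$ is extremally charged dust of Bonnor type [20]. What is new is the stability of the family.

## IV. Requirements for a physically consistent model

The requirements considered in [1] are the following.

- (i) The solution is regular, $\Delta(0)=0$, and the interior matches the exterior (8).
- (ii) The quantities $\rho,p_r,p_t$ are nonnegative and decrease outward.
- (iii) The energy conditions hold, including $\rho>p_r+2p_t$.
- (iv) The slopes $v_{r,t}^2=dp_{r,t}/d\rho$ satisfy $0<v_t^2\le v_r^2<1$. This includes the no-cracking condition in the form of [21].
- (v) The adiabatic indices $(\rho+p_{r,t})v_{r,t}^2/p_{r,t}$ exceed $4/3$.

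We add two dynamical requirements.

- (vi) All elastic wave speeds are real and subluminal. We call such a star *causal*.
- (vii) The conserved energy of linear perturbations is nonnegative in every multipole. We call such a star *stable*.

## V. Physical properties of Model II

### A. Regularity

Let $\varpi=u\,d\varphi/du$. The equation for $N$ gives

$$\varpi=3\varphi+\varphi^2+2\epsilon-\zeta/6,\qquad u\,d\varpi/du=(3+2\varphi)\varpi.$$

At the surface, $0<\varpi_R=\zeta(4/3+N_R/2)+\varphi_R^2\le1.34\,\zeta u_R$. Thus $\varphi$ increases inward. As long as $\varphi\le0.05$, we have $\varpi\le\varpi_R(u/u_R)^{3.1}$, and so

$$\varphi-\varphi_R\le\frac{1.34\,\zeta}{3.1}\,u_R\big[(2/u_R)^{3.1}-1\big]\le3.3\,b\zeta.$$

The last step uses convexity in $u_R\in[1,2]$. Throughout the star, therefore,

$$\tfrac12b\zeta\le\varphi\le4b\zeta\le0.012,\qquad\epsilon\le0.003,\qquad\zeta\le0.005.\tag{12}$$

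In particular $N$ is smooth and positive up to the centre $u=2$.

### B. Pressures and sound speeds

Differentiating (11) gives

$$(1-\epsilon)v_r^2=\varphi+\epsilon+\gamma\varpi,\qquad(1-\epsilon)(v_r^2-v_t^2)=\zeta/6.$$

Since $\zeta/6\le\varphi/3+\epsilon$, we obtain

$$\tfrac23\varphi\le v_t^2<v_r^2<0.06,\qquad 0\le8\pi p_r\le8\pi p_t\le\varphi,\qquad 8\pi\rho>2.$$

The density decreases outward, so (ii)–(v) follow.

### C. Matching conditions

Continuity of $\gamma$, $N$ and $E$, together with $p_r(R)=0$, gives a junction with no surface layer. One finds

$$\frac MR=b\Big(1-\frac{\epsilon b}2\Big),\qquad\frac QR=b\sqrt{1-\epsilon},\qquad 1-\frac{Q^2}{M^2}=\frac{N_R^2(\zeta+\varphi_R^2)}{(1-\epsilon b/2)^2}.\tag{13}$$

Thus (i) holds, $Q<M$, and $M/R$ takes every value in $(0,1)$.

## VI. Matching the models with compact stars

In Model I the density decreases outward, and

$$8\pi\,dp_r/dX=-4\beta^2-8\beta(1-X)+7.5-8X+3X^2<0\qquad(0\le X\le0.181).$$

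The pressure changes sign between $X=0.180$ and $X=0.181$, at $X_R\approx0.1801$. Hence $M/R\approx0.298$ and $Q/M\approx0.74$. For $R=9.69$ km the mass is $1.96M_\odot$, within the range $1.97\pm0.04\,M_\odot$ used in [1] for PSR J1614–2230. The surface anisotropy is about 22% of the central pressure.

Put $D=8\pi(\rho+p_r)$. On $0\le X\le0.181$ we have

$$\begin{gathered}
1.029\le\beta\le\tfrac43,\quad\gamma\ge0.67,\quad8\pi\rho\ge7.16,\quad7.15\le D\le13.34-34X,\\
0\le8\pi\Delta\le\min(3X,0.3),\quad0\le\Upsilon\le6X,\quad2.7X\le a^2-E^2\le5.62X.
\end{gathered}\tag{14}$$

The upper bound on $D$ follows from its convexity. Since $8\pi p_r\le4/3$, the energy conditions hold.

For Model II, take $\zeta=N_Rb/50$ and the surface density $1.5\times10^{15}\,\mathrm{g/cm^3}$ of the mass–radius relation in [1]. Equations (11) and (13) give:

| $z$ | $M/R$ | $R$ (km) | $M/M_\odot$ |
|---|---|---|---|
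| 1 | 0.50 | 8.45 | 2.86 |
| 3 | 0.75 | 8.97 | 4.55 |
| 9 | 0.90 | 8.78 | 5.35 |
| $\to\infty$ | $\to1$ | $\to8.45$ | $\to5.72$ |

The limiting mass is $(4\pi\rho_R)^{-1/2}$.

## VII. Stability of the models

### A. The conserved energy

We use spatial coordinates that move with the body and extend them to the exterior. Perturbations preserve the particles and their charges. They are piecewise smooth, regular at the centre and free of surface layers.

Let $h$, $\Theta$ and $\mathbf B$ be the metric, extrinsic curvature and magnetic field of a time slice. We require $\delta h=O(r^{-1})$, with $\partial\delta h,\delta\Theta,\delta\mathbf E,\delta\mathbf B=O(r^{-2})$ and $\mathrm{tr}\,\delta\Theta=O(r^{-3})$.

With $\Phi'=-NE$, the equilibrium is a critical point of the Hamiltonian

$$\mathcal H=M_{\rm ADM}+\int\Big[N\Big(\rho+\frac{\mathbf E^2+\mathbf B^2}{8\pi}+\frac{|\Theta|^2-(\mathrm{tr}\,\Theta)^2-R_h}{16\pi}\Big)+\Phi\Big(\sigma-\frac{\mathrm{div}\,\mathbf E}{4\pi}\Big)\Big]dV.$$

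Its Hessian on solutions of the linearized constraints is the conserved, gauge-invariant canonical energy (compare [15]). Time reflection splits it as $\mathcal K+\mathcal U$. The part $\mathcal U$ is the Hessian in $(\delta h,\delta\mathbf E)$. With $V$ the velocity of the matter relative to the slice,

$$\mathcal K=\int N\Big[\frac{|\delta\Theta|^2-(\mathrm{tr}\,\delta\Theta)^2}{8\pi}+\frac{|\delta\mathbf B|^2}{4\pi}+\rho|V|^2+P(V,V)\Big]dV.$$

A change of slicing sets $\mathrm{tr}\,\delta\Theta=0$ without altering $\mathcal U$. This is possible because $-\nabla^2+4\pi(\rho+3\bar p)+E^2$ is invertible. Then $\mathcal K\ge0$.

So it suffices to prove $\mathcal U\ge0$, in which case $\mathcal K$ is bounded for all time. An exponentially growing mode must then have $\mathcal K\equiv0$. Its comoving data are time independent, so it is pure gauge. By symmetry, different harmonics and parities can be treated separately.

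### B. Nonradial perturbations

**Theorem 1.** *Consider a regular star with material law (2). Suppose that $\rho>0$, $p_r\ge0$, $\Delta\ge0$, $|E|<a$ and $ra\le3(1-\gamma)$ for $0<r\le R$, and that $f(R)\le0$. Let $\Delta_*=\max\Delta$ and $\mu_*=\min\mu>\Delta_*$. Assume*

$$\mathcal N:=\sigma'E-\rho'a-2\Delta\Upsilon-\frac{\Delta a^2}3-\frac{16\pi\Delta^2E^2}{a^2-E^2}\ \ge\ \frac{(f-\frac23\Delta a)^2}K\qquad(0<r<R),\tag{15}$$

$$\frac{5\Delta_*}{\mu_*-\Delta_*}+32\pi\Delta_*R^2\le1.\tag{16}$$

*Then $\mathcal U\ge0$ for all polar and axial perturbations with $\ell\ge1$.*

For $\Delta=E=0$, condition (15) is the Schwarzschild convection criterion, and the statement is of Antonov–Lebovitz type [14]. Since $\mathcal U$ increases with $c$, the theorem also covers every stiffer material.

*Proof.* By (8), the inequality $|E|<a$ persists outside the star. By (5), $y\ge1$ and $y^2\ge Z$ everywhere.

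**Step 1: a lower bound with a free function.** The functions $N$ and $\Phi$ multiply the constraints. Varying them too therefore leaves the Hessian unchanged on constrained data.

Complete the square in $\mathbf E$ and drop the term $\int N|\mathbf E+\nabla\Phi/N|^2dV/8\pi$. For any $\delta N$ and $\delta\Phi$, it follows that $\mathcal U$ is at least the Hessian of

$$\mathcal I=\frac1{16\pi}\int\big(-\hat R+2|\nabla\ln N|^2-2N^{-2}|\nabla\Phi|^2\big)d\hat V+\int(N\rho+\sigma\Phi)\,dV,\tag{17}$$

where the first integral refers to $\hat g=N^2h$. Terms at infinity do not contribute.

In equilibrium $\hat g=dx^2+W^2d\Omega^2$, with $dx=N\,ds$ and $W=rN$. Thus $W_x=y$, and a dot equals $W\partial_x$.

Let $Y$ be a real spherical harmonic of unit mean square, and put $L=\ell(\ell+1)$. For polar perturbations take

$$\hat g=\lambda^2dx^2+A^2\varsigma_{AB}(d\theta^A+\mathsf b^Adx)(d\theta^B+\mathsf b^Bdx),$$

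$$\lambda=e^{\eta Y},\qquad A=We^{\kappa Y},\qquad\mathsf b=\frac SW\nabla Y,\qquad\varsigma=\exp\big(2v(\nabla\nabla Y)^\circ\big).$$

Evaluate the equilibrium functions $N$ and $\Phi$ at $\bar x=x+wY$. For $\ell=1$ set $v=0$.

Put $\omega=w/N$ and $\nu=a\omega$. The radial and mean tangential strains of $h$ are $e_1=\eta-\nu$ and $e_2=\kappa-\nu$. The perturbation fixes $(e_1,e_2,S,v)$, while $w$ is at our disposal. We scale all amplitudes by a common factor and take the second derivative at zero.

**Step 2: the field part.** Put $J=Z/W^2$ and $\partial_0=\partial_x-\mathsf b\cdot\nabla$. Let $R_2$ be the scalar curvature of the surfaces of constant $x$. By the Gauss equation, the first integral in (17) is the $x$-integral of the spherical mean of

$$-\frac{\lambda A^2R_2}4-\frac{A^2}{2\lambda}\big(\partial_0\ln A-\tfrac12\mathrm{div}\,\mathsf b\big)^2+\frac{A^2}{16\lambda}\big|(\partial_x\varsigma-\mathcal L_{\mathsf b}\varsigma)^\circ\big|^2+\frac{A^2J(\bar x)}{2\lambda}(\partial_0\bar x)^2+\frac{\lambda J(\bar x)}2|\nabla\bar x|^2.$$

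Write $m=2\kappa-\eta$ and $C=\dot\kappa+LS/2$. The five second derivatives are, using Gauss–Bonnet in the first,

$$\begin{aligned}
&-\tfrac12\eta^2-\eta\big[L\kappa+\tfrac12L(L-2)v\big],\\
&-\tfrac12m^2y^2-4y\kappa\dot\kappa+2y\eta C-C^2,\\
&\tfrac14L(L-2)(\dot v-S)^2,\\
&\tfrac12Zm^2+m(W^2J_xw+2Zw_x)+W^2\big(\tfrac12J_{xx}w^2+2J_xww_x\big)+Zw_x^2-2LZSw/W,\\
&LJw^2.
\end{aligned}$$

Derivatives of quantities that jump at $R$ are understood as distributions. Integrate the terms in $\kappa\dot\kappa$, $\kappa w_x$ and $ww_x$ by parts and use (5). The sum becomes

$$-B^2+Z(w_x-\eta)^2+(L-2)\Big[Jw^2-\eta\big(\kappa+\tfrac12Lv\big)+\tfrac14L(\dot v-S)^2\Big]+\mathcal R,\tag{18}$$

where

$$B=C-y\eta+2Zw/W,$$

$$\mathcal R=\Pi_r(\eta^2+4\eta\kappa)+4\Pi_t\kappa^2+4\Pi Jw^2-2\Sigma w(\eta+2\kappa)-W^2(\Sigma/W^2)_xw^2,$$

$$\Sigma=\tfrac12W^2J_x+2WyJ=4\pi r^2\big[(\rho+3\bar p)a-\sigma E\big]/N.$$

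The last equality follows from (6) and Gauss's law. Now define

$$U=\frac{\kappa+Lv/2}y,\qquad g=\frac wW-U,\qquad\chi=\dot v-S+U,\qquad\tilde B=B-\tfrac12(L-2)U.$$

In the bracket of (18), substitute

$$y\eta=y\dot U+\dot yU-\tfrac12L(\dot v-S)+2Zw/W-B.$$

By (5), the term $-U(y\dot U+\dot yU)$ integrates to $(\tfrac12+Z-\Pi)U^2$. Expression (18) thus becomes

$$-\tilde B^2+Z(w_x-\eta)^2+(L-2)\big[Zg^2+\tfrac14L\chi^2-\Pi U^2\big]+\mathcal R.\tag{19}$$

**Step 3: the matter part.** Per unit $x$, the second integral in (17) contributes $4\pi r^2$ times

$$\begin{aligned}
&c(e,e)-p_r(2e_1^2+LS^2)-p_t\big(4e_2^2+L(L-2)v^2\big)-2\nu(p_re_1+2p_te_2)\\
&\quad+\rho\nu^2+(\rho+3\bar p)(a/N)_xw^2-\sigma E_xw^2/N.
\end{aligned}$$

Put

$$d=e_1+2e_2,\qquad S_1=e_1-e_2,\qquad\mathcal S=2|e^\circ|^2=\tfrac43S_1^2+LS^2+L(L-2)v^2.$$

Adding $\mathcal R$ and using (2) and (7), we get $4\pi r^2$ times

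$$\begin{aligned}
&Kd^2+\mu\mathcal S-\Delta L(L-2)v^2+2f\omega d-4\Delta a\omega(e_1+e_2)\\
&\quad+\omega^2\big[\sigma'E-\rho'a-2a\Delta'-6\gamma a\Delta/r-4\Delta E^2\big].
\end{aligned}$$

Integrate the term in $\Delta'$ by parts. Equations (4) and (6) give

$$4\pi(\rho+3\bar p)-E^2-3\gamma a/r=8\pi\Delta-\Upsilon.$$

Also $w_x-\eta=\omega'-e_1$. Separating the jumps of $\rho$ and $\sigma$ at the surface, we obtain

$$\begin{aligned}
\mathcal U\ge{}&\int\Big\{-\tilde B^2+Z(\omega'-e_1)^2+(L-2)\big[Zg^2+\tfrac14L\chi^2-\Pi U^2\big]+4\pi r^2\mathcal B\Big\}dx-4\pi R^2Nf\omega^2\big|_R,\\
\mathcal B={}&Kd^2+\mu\mathcal S-\Delta L(L-2)v^2+2f\omega d+4\Delta a\omega(\omega'-e_1-e_2)\\
&+\omega^2\big(\sigma'E-\rho'a+16\pi\Delta^2-2\Delta\Upsilon\big).
\end{aligned}\tag{20}$$

**Step 4: choice of $w$.** The condition $\tilde B=0$ is the linear equation

$$\dot\nu-\Big(y+\frac{L-2}{2y}-\frac{2Z}{ra}\Big)\nu=ye_1-\dot e_2-\frac{LS}2+\frac{L-2}{2y}\Big(e_2+\frac{Lv}2\Big).$$

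The coefficient in the first parentheses tends to $L/2>0$ at the centre and at infinity. Integrating inward from infinity gives a continuous solution with $\nu$ and $\dot\nu$ bounded, and both $O(r^{-1})$ at infinity. For this solution, all the boundary terms discarded above vanish.

Substitute $e_2=(d-S_1)/3$ in (20) and use

$$\begin{aligned}
Z(\omega'-e_1)^2+16\pi r^2\Delta a\omega(\omega'-e_1)&\ge-4\pi r^2\,\frac{16\pi\Delta^2a^2\omega^2}{a^2-E^2},\\
\tfrac43\Delta a\omega S_1&\ge-\tfrac43\Delta S_1^2-\tfrac13\Delta a^2\omega^2,\\
Kd^2+2(f-\tfrac23\Delta a)\omega d&\ge-(f-\tfrac23\Delta a)^2\omega^2/K.
\end{aligned}$$

By (15) and $f(R)\le0$, the remaining terms in $\omega^2$ are nonnegative. Hence

$$\mathcal U\ge\int\Big\{4\pi r^2(\mu-\Delta)\mathcal S+(L-2)\big[Zg^2+\tfrac14L\chi^2-\Pi U^2\big]\Big\}dx.\tag{21}$$

This settles $\ell=1$.

**Step 5: a Korn inequality for $\ell\ge2$.** The only negative term in (21) describes buckling under excess tangential pressure. By (5), the condition $\tilde B=0$ and the definition of $\chi$ read

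$$\dot U+\tfrac12Lv=S_1+\frac{L\chi/2-2\Pi U-2Zg}y,\qquad\dot v+U=S+\chi.$$

Let $j=\ell+2$ and $\psi=U+jv$. Then $\dot\psi=\Psi-Lv/2-jU$, where

$$\Psi=S_1+jS+\Big(j+\frac L{2y}\Big)\chi-\frac{2(\Pi U+Zg)}y.$$

Use the inner product of $L^2(r^2dx)$ on the star. The weight $r^2W$ satisfies $r\,(r^2W)'=(3\gamma+ra)r^2W\le3r^2W$. Therefore

$$0\le r^2W\psi^2\big|_R\le\langle\psi,3\psi+2\dot\psi\rangle.$$

Equivalently,

$$\Big\langle U+jv,\ U+\tilde\jmath v-\frac\Psi{\ell+1/2}\Big\rangle\le0,\qquad\tilde\jmath=\frac{L-3j}{2\ell+1},\qquad|\tilde\jmath|\le j.$$

So $U$ lies in the ball whose diameter has endpoints $-jv$ and $\Psi/(\ell+\frac12)-\tilde\jmath v$. The triangle inequality gives

$$\|U\|\le\frac{\|\Psi\|}{\ell+1/2}+j\|v\|.$$

Define, with integrals over the star,

$$\Pi_*=4\pi\Delta_*R^2,\qquad\mathcal E=\int\mathcal S\,r^2dx,\qquad\mathcal F=(L-2)\int\big(Zg^2+\tfrac14L\chi^2\big)r^2dx.$$

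Using $y\ge1$, $\sqrt Z\le y$ and Cauchy–Schwarz, we find

$$(1-\tfrac45\Pi_*)\sqrt{L-2}\,\|U\|\le\sqrt{C_1\mathcal E}+\sqrt{C_2\mathcal F},$$

$$C_1=\frac{L-2}{L+1/4}\Big(\frac34+\frac{j^2}L\Big)+\frac{j^2}L,\qquad C_2=1+\frac{4j+4j^2/L+15/4}{L+1/4}.$$

For $\ell=2$ we have $C_1<4.86$ and $C_2<5.87$. For $\ell\ge3$ we have $j^2/L\le25/12$, so $C_1<5$. The constant $C_2$ decreases with $\ell$, so $C_2<6$.

The positive terms in (21) sum to at least $\mathcal P=4\pi(\mu_*-\Delta_*)\mathcal E+\mathcal F/R^2$. By Cauchy–Schwarz, the negative term has size at most

$$4\pi\Delta_*(L-2)\|U\|^2\le\frac{5\Delta_*/(\mu_*-\Delta_*)+6\Pi_*}{(1-\frac45\Pi_*)^2}\,\mathcal P.$$

By (16), the numerator is at most $1-2\Pi_*\le(1-\frac45\Pi_*)^2$. Thus $\mathcal U\ge0$.

**Step 6: axial perturbations.** Take $\delta N=\delta\Phi=0$, with axial harmonics in $\mathsf b$ and $\varsigma$. Only the third field term and the matter term survive. They give

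$$\tfrac14L(L-2)(\dot v-S)^2+4\pi r^2\big[\mu LS^2+(\mu-\Delta)L(L-2)v^2\big]\ge0.\qquad\blacksquare$$

### C. Radial perturbations

For $\ell=0$, write $h=\lambda^2ds^2+r^2d\Omega^2$. Gauss's law fixes the charge $q=r^2E$ inside each shell. Up to boundary terms, the field part of $\mathcal H$ is

$$\int\Big[N\lambda\Big(\frac{q^2}{2r^2}-\frac12\Big)-\frac1\lambda\Big(\frac{Nr'^2}2+N'rr'\Big)\Big]ds.$$

Put $\lambda=1+e_1$ and $\delta r=re_2$. By (4), the linearized Hamiltonian constraint is

$$\big[Nr(\delta r'-a\,\delta r-\gamma e_1)\big]'=0.$$

Its regular solutions are $e_2=NF/r$ and $e_1=N\,dF/dr$, for an arbitrary function $F$.

The gravitational terms have second derivative

$$N\big[-\delta r'^2-2a\,\delta r\,\delta r'+2e_1(y\,\delta r'+a\gamma\,\delta r)-e_1^2(\gamma^2+2ra\gamma)\big].$$

Inserting $\delta r'=a\,\delta r+\gamma e_1$ reduces this to $-Nr^2a^2(3e_2^2-2e_1e_2)$. The electric term gives the same expression with $-E^2$ in place of $a^2$. By (8), the exterior integrand is a total derivative. Hence

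$$\mathcal U=\int_{r<R}N\big[4\pi r^2\mathcal A-Z(3e_2^2-2e_1e_2)\big]ds-\frac{M^2-Q^2}{R^3}F(R)^2,\tag{22}$$

where $\mathcal A=\mathcal A(\mathrm{diag}(e_1,e_2,e_2))$. This is a form of Chandrasekhar's variational principle [7].

**Theorem 2.** *Assume the law (2), with $\rho>0$, $p_r\ge0$, $\Delta\ge0$ and $|E|\le a$. Put*

$$\varrho=\frac{a^2-E^2}{4\pi},\qquad K_0=K-\tfrac23p_r-\tfrac19(4\Delta+5\varrho).$$

*Then $\mathcal U\ge0$ for $\ell=0$, provided that $K_0>0$ and*

$$12\mu\ge4\Delta+11\varrho,\qquad(a^2-E^2)_R\Big(\frac{N_R}{N(0)}\Big)^3\le12\pi N_R\min K_0.\tag{23}$$

*Proof.* For (2), with $d$ and $S_1$ as before,

$$\mathcal A=Kd^2+\tfrac43\mu S_1^2-\tfrac23p_r(d^2-S_1^2)-2\Delta e_2^2.$$

Also $2e_2^2\le\frac49(d^2+S_1^2)$ and $3e_2^2-2e_1e_2\le\frac19(5d^2+11S_1^2)$. So the integral in (22) is at least $I=\int4\pi r^2NK_0d^2\,ds$.

Now $R^2F(R)=\int r^2(d/N)\gamma\,ds$, with $\gamma\le1$ and $N\ge N(0)$. Cauchy–Schwarz gives

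$$R^4F(R)^2\le\frac{IR^3}{12\pi N(0)^3\min K_0}.$$

Since $M^2-Q^2=R^4N_R^2(a^2-E^2)_R$, the last term in (22) has size at most $I$. $\blacksquare$

### D. Application to the two models

**Theorem 3.** *Model I, with $8\pi\mu=2.4$ and $8\pi K=D-3.5$, is causal and stable. For all parameters in (10), Model II with $8\pi\mu=3/8$ and $8\pi K=3/2$ satisfies all of (i)–(vii).*

*Proof.* Both choices satisfy (3), so both stars are causal.

**Model I.** We use the bounds (14). The inequality $3\gamma+ra=3(1-X)^2+2X\beta\le3$ holds. The left side of (16) is at most $1.5/2.1+1.2\times0.181<0.94$.

For (15), we have $8\pi(\sigma'E-\rho'a)=X\Lambda$, where

$$\Lambda=\frac{4(1-X)^3(99-233X+108X^2)}{3+X}.$$

The three terms subtracted in $8\pi\mathcal N$ are at most $3.6X$, $0.72X$ and $X$. Thus $8\pi\mathcal N\ge X(\Lambda-5.4)$.

Next, $8\pi f=r(9\gamma-2\beta D)<0$. Therefore $8\pi|f-\frac23\Delta a|\le r\,\Xi$, with $\Xi=2\beta(D+0.2)-9\gamma$. It suffices to show

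$$\Xi\le3(D-3.5),\qquad3\Xi\le\Lambda-5.4.$$

The first inequality follows from

$$(3-2\beta)D=\frac{1+11X}{3+X}D\ge2.24+24X\ge0.4\beta+10.5-9\gamma.$$

For the second, multiply by $(3+X)/(1-X)$. Then use $D\le13.34-34X$ and $5.4(3+X)/(1-X)\le21$. It remains to check

$$131-962X+2665X^2-1796X^3+432X^4\ge0.$$

The left side is at least $131-962X+2339X^2$, whose discriminant is negative. Theorem 1 applies.

For Theorem 2, we have $8\pi\varrho\le2.04$ and $8\pi K_0\ge2.39$. Also $(a^2-E^2)_R\le0.5$ and $(N_R/N(0))^3\le2.2$. The conditions (23) follow from $28.8\ge23.7$ and $1.1\le1.5\times0.67\times2.39$.

**Model II.** Requirements (i)–(v) were proved in Sec. V. We have $ra=(1-\gamma)(1+\varphi)\le3(1-\gamma)$. Condition (16) holds because $8\pi\Delta_*\le1/1200$ and $R<1$.

Put $\vartheta=(a^2-E^2)/\tau=2\varphi+\varphi^2+\epsilon$. From (10) and (12),

$$\zeta\le\vartheta\le\min\big\{2.02\,\varphi/b,\ (8.1-7.1N_R)\zeta\big\},\qquad8\pi\Delta\le\frac\varphi{3u}.$$

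Multiplying the two upper bounds on $\vartheta$ gives

$$\vartheta^2\le\frac{2.02\,N_R(8.1-7.1N_R)}{50}\,\varphi\le\frac\varphi{10}.$$

By (11), $8\pi(\sigma'E-\rho'a)=2(1-\epsilon)\varphi\tau/u$. Each of the two nonzero terms subtracted in $8\pi\mathcal N$ is at most $0.12\,\varphi\tau/u$. Hence $8\pi\mathcal N\ge0.87\,\varphi\tau$.

On the other hand,

$$8\pi f=-\sqrt\tau\,\big[(3-\tau)(\varphi+\epsilon)+(1-\tau)\varphi(1+\varphi)\big]<0,$$

so $8\pi|f-\frac23\Delta a|\le3.2\,\vartheta\sqrt\tau$. The right side of (15), multiplied by $8\pi$, is then at most $0.69\,\varphi\tau$. Theorem 1 applies.

Finally, $8\pi\varrho\le0.081$ and $8\pi K_0\ge1.4$. Also $(a^2-E^2)_R\le1.01\zeta$ and $N_R/N(0)\le2^{1.012}$. The conditions (23) follow from $4.5\ge0.9$ and $8.4\,\zeta\le2.1N_R$. $\blacksquare$

### E. The largest stable redshift

**Theorem 4.** *Consider any regular static spherical star of causal elastic matter, with arbitrary moduli $c$ and with $p_r+2p_t\ge0$. If it is radially stable, then*

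$$M^2-Q^2\le9\Big(1-\frac{2M}R+\frac{Q^2}{R^2}\Big)(MR-Q^2).\tag{24}$$

*Let $\mathcal C(z)$ be the supremum of $(1+z)^3(1-Q^2/M^2)$ over such stars of redshift $z$. Then*

$$\frac1{50}\le\liminf_{z\to\infty}\mathcal C(z)\le\limsup_{z\to\infty}\mathcal C(z)\le9.$$

*The lower bound holds even among stars satisfying all of (i)–(vii).*

*Proof.* Let $\mathsf A_n$ be the quadratic form $\xi\mapsto\mathcal A(\xi\otimes n)$. Averaging over directions gives

$$\langle\mathsf A_n(n)\rangle=\frac{c_{iijj}+2c_{ijij}}{15}-\bar p,\qquad\langle\mathrm{tr}\,\mathsf A_n\rangle=\frac{c_{ijij}}3-3\bar p.$$

Causality means $0\le\mathsf A_n\le\rho\,\mathbb 1+P$. For an isotropic dilation, therefore,

$$\mathcal A(\mathbb 1)=15\langle\mathsf A_n(n)\rangle-6\langle\mathrm{tr}\,\mathsf A_n\rangle-6\bar p\le9(\rho+\bar p)-6\bar p\le9(\rho+3\bar p).$$

Insert Chandrasekhar's trial function $F=r$, for which $e_1=e_2=N$, into (22). Equation (6) gives

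$$(r^2N^2N')'=r^2N^3\big[4\pi(\rho+3\bar p)+E^2+2a^2\big].$$

Using (8), we obtain

$$0\le\mathcal U\le9N_R^2\Big(M-\frac{Q^2}R\Big)-\int_{r<R}r^2N^3(8E^2+19a^2)\,ds-\frac{M^2-Q^2}R.$$

This proves (24).

By (5), (6) and (8), we have $y_R=\sqrt{1+Z_R}$ and $M/R=1-N_Ry_R$. Inequality (24) reads

$$Z_R\le9N_R\big(\sqrt{1+Z_R}-N_R\big).$$

Only $Z_R>0$ matters, since otherwise $Q^2\ge M^2$. As $N_R\to0$ we then get $Z_R\le(9+o(1))N_R$ and $M/R\to1$. The upper bound follows from $M^2-Q^2=R^2N_R^2Z_R$.

For the lower bound, take Model II with $\zeta=N_Rb/50$. By (13), $1-Q^2/M^2\ge N_R^3(1-N_R)/50$. By Theorem 3, this star satisfies (i)–(vii). $\blacksquare$

## VIII. Discussion and conclusions

We have replaced the equilibrium tests of [1] by a proof of linear stability that includes all multipoles and both radiation fields. The main tool is inequality (20), which bounds the polar energy by squares and local matter terms. Excess tangential pressure adds a buckling term, and a finite shear modulus controls it. The criterion applies to neutral stars as well as charged ones.

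With a suitable causal solid, the geometry of [1] gives a stable star with the mass and radius adopted there for PSR J1614–2230. Model II meets all the requirements of Sec. IV at every compactness below one. It raises the mass at the surface density of [1] from $3M_\odot$ to a limit of $5.7M_\odot$.

Theorem 4 shows how quickly such stars must approach extremality. On the boundary of Andréasson's inequality $\sqrt M\le\sqrt R/3+\sqrt{R/9+Q^2/3R}$ [16], one has $1-Q^2/M^2\sim3(1+z)^{-2}$. Causality and stability change the exponent from two to three, and it cannot be raised further.

These results have limits. Theorems 1 and 2 are sufficient conditions, and they depend on the material law. They exclude exponential growth, but they do not prove decay or nonlinear stability. The charges in both examples are far larger than those expected in real pulsars, and Model II is nearly extremal. The optimal constant in Theorem 4, which lies between $1/50$ and $9$, remains open.
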